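\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tout}{T_\mathrm{out}}

\title{Solar opacity and the reach of DUNE for boosted dark matter and neutrinos from semi-annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semi-annihilation $\chi\chi\to\nu\overline{\chi}$ in the Sun produces a neutrino line and boosted dark matter.
DUNE was found to be sensitive to both for dark matter masses below $8~\GeV$, with the Sun treated as transparent.
We include rescattering in the Sun to all orders and bound the signal from above and from below.
Suppose only that the squared elastic amplitude does not decrease with energy at fixed momentum transfer.
Then the sum of the squared nucleon recoil energies is at most $41~\GeV^2$ per neutrino event, times explicit factors of order one.
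This holds for any coupling, mediator mass and form factor, and the constant is optimal.
The previously proposed $Q^4$ benchmark exceeds the bound by a factor of seven.
We also give a velocity dependent cross section which yields at least 50 boosted dark matter events per neutrino event after rescattering.
In a counting analysis with the same IceCube limit and significance criterion as before, it extends simultaneous detection at DUNE from $8~\GeV$ to about $27~\GeV$, where the neutrino line itself falls out of reach.
\end{abstract}

\section{Introduction}

Direct detection experiments leave little room for thermal dark matter with an unsuppressed coupling to nucleons~\cite{LZ,PICO}.
A cross section which vanishes at low velocity or momentum transfer is less constrained, and becomes accessible if some of the dark matter is fast.
Semi-annihilation~\cite{DEramo} provides such a component.
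Its signals have been studied for the Sun~\cite{BCZ,Berger,Toma} and more recently for the Galactic centre~\cite{GC,FT}.

The process $\chi\chi\to\nu\overline{\chi}$ gives two signals with a common flux~\cite{Toma}.
Aoki and Toma simulated both at DUNE for cross sections proportional to $Q^{2n}$, $n=0,1,2$~\cite{AT}.
They found that DUNE can test the two together for masses below $8~\GeV$.
For $n=2$ they found a large boosted dark matter signal with almost no neutrino events.
Their flux assumes that the boosted particle leaves the Sun without scattering.

However, the Sun and the detector are made of the same nucleons, so that a larger cross section also slows the particle on its way out.
Berger, Cui and Zhao estimated this effect for particular models from the mean energy loss~\cite{BCZ}.
Transport calculations exist for MeV dark matter in the Sun~\cite{Ge} and for boosted dark matter in the Earth~\cite{Gu}.
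It is also well known in stellar physics that a new particle has its largest effect when its mean free path is comparable to the stellar radius~\cite{Raffelt}.
To our knowledge, no bound on the signal has been given which covers arbitrary form factors and any number of scatterings.

In this work, we derive such bounds and use them in two ways.
The upper bounds show how far the boosted dark matter signal can exceed the neutrino signal, and they correct the $n=2$ rates of ref.~\cite{AT}.
The lower bound shows that simultaneous detection is possible at about three times the mass found there.
The bounds are derived within the transport model of Section~\ref{sec:prop}.
The mass reach depends in addition on a simplified detector model, and we use no event simulation.

Section~\ref{sec:setup} defines the signals and backgrounds.
The bounds are derived in Section~\ref{sec:prop} and applied in Section~\ref{sec:results}.
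Section~\ref{sec:summary} contains a summary.

\section{Setup}
\label{sec:setup}

We follow ref.~\cite{AT} in taking asymmetric dark matter of mass $m$ between $4$ and $100~\GeV$, with the three neutrino flavors produced equally.
The neutrino energy is $E_\nu=3m/4$.
The boosted particle starts with kinetic energy $T_0=m/4$ and momentum $p_0=3m/4$.
For a semi-annihilation rate $\Gamma$, each species would have the flux $\Phi=\Gamma/(4\pi d_\odot^2)$ if the Sun were transparent, where $d_\odot=1.5\times10^{13}~\mathrm{cm}$.
The exposure of 40~kton for 10 years is $\mathcal{E}=7.6\times10^{42}$ nucleon seconds.

Let $n_\odot(r)$ be the nucleon density of the Sun, which decreases with $r$.
The standard solar model~\cite{BSB} has a radial column of $1.5\times10^{12}~\mathrm{g/cm^2}$, so that
\begin{align}
\Sigma(r)=\int_r^{R_\odot}n_\odot(r')\,dr',\qquad
\Sigma\equiv\Sigma(0)=9.0\times10^{35}~\mathrm{cm}^{-2}.
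\end{align}
The size of the production region enters through
\begin{align}
\zeta=\av{\Sigma/\Sigma(r)},
\end{align}
where the average is over production points.
For thermalized dark matter these form a Gaussian of width $0.055R_\odot\sqrt{\GeV/m}$ per axis.
With $\Sigma(r)\gtrsim\Sigma e^{-10r/R_\odot}$ in the core, we estimate $\zeta\lesssim1.6$ at $4~\GeV$ and $\zeta\lesssim1.2$ at $30~\GeV$.
For heavy dark matter $\zeta\to1$.

\subsection{Neutrino signal and background}

The charged-current cross sections per nucleon are $6.9\times10^{-39}~\mathrm{cm}^2\,(E_\nu/\GeV)$ for neutrinos and $3.2\times10^{-39}~\mathrm{cm}^2\,(E_\nu/\GeV)$ for antineutrinos~\cite{Rott}.
Counting $\nu_e$ and $\nu_\mu$, we have
\begin{align}
N_\nu=\mathcal{E}\Phi P_\nu\sigma_\nu,\qquad
\sigma_\nu=3.45\times10^{-39}~\mathrm{cm}^2\,\frac{m}{\GeV},\qquad
\Sigma\sigma_\nu=3.1\times10^{-3}\frac{m}{\GeV}.
\label{eq:Nnu}
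\end{align}
Here $P_\nu\simeq\exp(-E_\nu/124~\GeV)$ is the survival probability in the Sun, for a total cross section $1.3$ times the charged-current one.

As pointed out in ref.~\cite{Rott}, using both the lepton and the jet direction strongly reduces the background.
We select on the direction of their total momentum.
Resolutions of $1^\circ$ and $5^\circ$, weighted with uniformly distributed energy fractions, combine to $\sqrt{(1+25)/3}\simeq2.9$ degrees.
We therefore assume a Gaussian error of $3^\circ$ per axis, and we take an energy resolution of $20\%$~\cite{Rott}.
We keep events within $6^\circ$ of the Sun ($\Delta\Omega=0.0344$) and with energy between $0.7E_\nu$ and $1.4E_\nu$.
The efficiency is $0.865\times0.910=0.79$.
For comparison, ref.~\cite{AT} used $\Delta\Omega=0.668$.

The atmospheric flux fits in Eq.~(3.1) of ref.~\cite{Rott} give a charged-current event density $d^2N/dEd\Omega\lesssim2.9\times10^3~\GeV/E^2$ for our exposure.
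The fits cover $4$--$20~\GeV$, and we use the same form above this range.
The background is then
\begin{align}
B_\nu=\frac{2.9\times10^3~\GeV}{E_\nu}\left(\frac{1}{0.7}-\frac{1}{1.4}\right)\Delta\Omega=\frac{71~\GeV}{E_\nu}.
\label{eq:Bnu}
\end{align}

IceCube limits the rate of $\chi\overline{\chi}\to\nu\overline{\nu}$ in the Sun to $(1.37,\,0.27,\,0.09)\times10^{23}~\mathrm{s}^{-1}$ for line energies of $(10,\,20,\,35)~\GeV$~\cite{IC21}.
Semi-annihilation gives the neutrino without the antineutrino.
Scaling the acceptance with the cross section, we multiply these limits by $1+3.2/6.9=1.46$.

\subsection{Boosted dark matter signal and background}

Consider a particle of kinetic energy $T$, energy $E=T+m$ and momentum $p$, which scatters elastically off a nucleon at rest.
The recoil energy $\omega=Q^2/(2m_N)$ satisfies
\begin{align}
\omega\le\frac{2m_Np^2}{s},\qquad s=m^2+m_N^2+2m_NE,\qquad
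\frac{d\sigma}{d\omega}=\frac{\overline{|\mathcal{M}|^2}}{32\pi m_Np^2}.
\label{eq:kin}
\end{align}
We use the same cross section for all nucleons, bound or free, unless stated otherwise.
If the particle leaves the Sun with kinetic energy $\Tout$, the expected sum of any function $f$ of the recoil energy over the events at DUNE is
\begin{align}
\sum_\mathrm{events}f(\omega)=\mathcal{E}\Phi\av{\int f(\omega)\,d\sigma(\Tout)}.
\label{eq:sum}
\end{align}
The average is over all produced particles, and those which do not escape contribute zero.
We write $N_\chi$ for the number of events with $\omega>50~\mathrm{MeV}$.
The transparent approximation is $\Tout=T_0$.

For explicit models we use the dipole form factor $F^2=(1+y)^{-4}$, where $y=Q^2/M^2$ and $M=0.99~\GeV$.
We define
\begin{align}
x=\frac{4m_N^2p^2}{M^2s},\qquad
\omega_M=\frac{M^2}{2m_N}=0.522~\GeV,\qquad
I_j(x)=\int_0^x\frac{y^j\,dy}{(1+y)^4}.
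\end{align}
Thus $\omega=\omega_My$ and $0\le y\le x$.
The initial value $x_0=x(T_0)$ is below $2$ in our mass range, and the threshold corresponds to $y_\mathrm{th}=0.096$.
In this notation the cross sections of ref.~\cite{AT} are
\begin{align}
d\sigma=\sigma_*\frac{y^n}{(1+y)^4}\frac{dy}{x},\qquad
\sigma_*=\sigma_0\left(\frac{M}{m_Nv_0}\right)^{2n},\qquad v_0=220~\mathrm{km/s}.
\label{eq:AT}
\end{align}

A nucleon at rest always recoils into the forward hemisphere.
We accept this whole hemisphere and count only protons, which make up $45\%$ of the nucleons in argon.
As background we take all atmospheric neutral-current events in the hemisphere, without any cut on their topology.
Rescaling the 994 events of ref.~\cite{AT} from $\Delta\Omega=0.668$ to $2\pi$ gives $B_\chi\simeq9350$.
We do not model nuclear effects in argon, which are studied in ref.~\cite{Berger}.

\section{Propagation in the Sun}
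\label{sec:prop}

The particle is emitted isotropically and moves on straight lines between collisions.
The collisions occur at random with the cross section $d\sigma$, and each is azimuthally symmetric about the incoming direction.
We neglect gravity and the thermal motion of the targets, since $T_0$ is of order GeV.
We also neglect the Earth, whose column is below $1\%$ of $\Sigma$.
No assumption is made on the number of collisions or on the deflection angles.

\subsection{Upper bounds}

We consider two conditions on the interaction.
\begin{itemize}
\item[(A)] At fixed $Q^2$, $\overline{|\mathcal{M}|^2}$ does not decrease with $E$.
\item[(B)] The stopping cross section $S(T)=\int\omega\,d\sigma(T)$ does not decrease with $T$.
\end{itemize}
Condition (A) places no restriction on the dependence on $Q^2$.
It holds for the exchange of any scalar or pseudo-scalar, where $\overline{|\mathcal{M}|^2}$ depends only on $Q^2$.
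For spin-1 exchange, $\overline{|\mathcal{M}|^2}$ is a quadratic in $4m_NE-Q^2>0$ with a non-negative leading coefficient.
Hence (A) holds unless vector--axial interference makes the linear term negative.
It also holds for Eq.~(\ref{eq:AT}) with any $n$, since there $\overline{|\mathcal{M}|^2}\propto s$ at fixed $Q^2$.

We will show that
\begin{align}
\text{(A)}\quad&\Longrightarrow\quad
\av{\int\omega^2d\sigma(\Tout)}\le\frac{13}{96}\,\frac{m_Nm^3}{m^2+m_N^2}\,\frac{\zeta}{\Sigma},
\label{eq:A}\\
\text{(B)}\quad&\Longrightarrow\quad
\av{\int\omega\,d\sigma(\Tout)}\le\frac{m}{4}\,\frac{\zeta}{\Sigma}.
\label{eq:B}
\end{align}
The flux and the exposure cancel between Eqs.~(\ref{eq:Nnu}) and (\ref{eq:sum}), and so does the factor $m$.
We therefore obtain
\begin{align}
\text{(A):}\ \ \sum_\mathrm{events}\omega^2\le41~\GeV^2\,\frac{\zeta}{P_\nu}N_\nu,
\qquad
\text{(B):}\ \ \sum_\mathrm{events}\omega\le81~\GeV\,\frac{\zeta}{P_\nu}N_\nu.
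\label{eq:main}
\end{align}
These relations do not depend on how the dark matter is captured, or on whether capture is in equilibrium.

To prove them, fix the production radius $r$.
Let $X=\int n_\odot\,dl$ be the column along the actual path, and let $T_X$ be the kinetic energy after this column.
Every path to the surface crosses every radius between $r$ and $R_\odot$, and $dl\ge|dr|$.
Thus no particle can leave before $X=\Sigma(r)$.
Since collisions only remove energy,
\begin{align}
\Tout\le T_X\qquad\text{for }0\le X\le\Sigma(r)
\label{eq:path}
\end{align}
on every trajectory.

Let $h(T)\ge0$ be a non-decreasing function.
In a step $dX$, a recoil $\omega$ occurs with probability $d\sigma\,dX$.
Therefore
\begin{align}
\frac{d}{dX}\av{h(T_X)}\le-\av{D(T_X)},\qquad
D(T)=\int\left[h(T)-h(T-\omega)\right]d\sigma(T).
\label{eq:master}
\end{align}
This is the usual moment equation of transport theory, written as an inequality to allow for any further energy loss.
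Integration gives $\int_0^{\Sigma(r)}\av{D(T_X)}dX\le h(T_0)$.
If $D$ is non-decreasing, Eq.~(\ref{eq:path}) then gives $\Sigma(r)\av{D(\Tout)}\le h(T_0)$.
Averaging over $r$, we find
\begin{align}
\av{D(\Tout)}\le\frac{\zeta\,h(T_0)}{\Sigma}.
\label{eq:general}
\end{align}
The choice $h=T$ has $D=S$ and proves Eq.~(\ref{eq:B}).

For Eq.~(\ref{eq:A}) we choose
\begin{align}
h(T)=\int_0^Tp^2(T')\,dT'=mT^2+\frac{T^3}{3},\qquad h(T_0)=\frac{13}{192}m^3.
\label{eq:h}
\end{align}
Using $p^2=T(T+2m)$, we can write
\begin{align}
D(T)=\int d\omega\left(p^2\frac{d\sigma}{d\omega}\right)\int_0^\omega d\omega'\left(1-\frac{\omega'}{T}\right)\left(1-\frac{\omega'}{T+2m}\right).
\end{align}
The first factor is non-decreasing in $T$ by (A).
The inner integral is positive and increases with $T$, because $\omega\le T$.
The allowed range of $\omega$ grows with $T$ as well.
Hence $D$ is non-decreasing and Eq.~(\ref{eq:general}) applies.
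Finally, the kinematic limit in Eq.~(\ref{eq:kin}) reads $p^2-E\omega\ge\omega(m^2+m_N^2)/(2m_N)$, so that
\begin{align}
h(T)-h(T-\omega)=\omega\left(p^2-E\omega+\frac{\omega^2}{3}\right)\ge\frac{m^2+m_N^2}{2m_N}\,\omega^2.
\end{align}
Inserting this into Eq.~(\ref{eq:general}) proves Eq.~(\ref{eq:A}).

The proof allows any subset of the solar targets to be treated as further energy loss.
One may therefore avoid all assumptions on solar nuclei by using only the hydrogen column, which is about $\Sigma/2$.
The bounds then roughly double.

\subsection{Optimality of the constants}

The constants $13/96$ and $1/4$ cannot be lowered.
Consider $d\sigma/d\omega=(A/p^2)\,\delta(\omega-\omega_*)$ whenever the recoil $\omega_*$ is allowed.
This satisfies (A), and it can be approximated by narrow smooth form factors.

Take $m\to\infty$ at fixed $\omega_*$ with $A\propto m^3$.
The number of collisions is of order $m$, so that $T_X/m$ has fluctuations of order $m^{-1/2}$.
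The transverse kicks have zero mean and are of order one, while $p$ is of order $m$.
The total deflection is therefore also of order $m^{-1/2}$, and the source shrinks to a point.
In the limit, the particle crosses the column $\Sigma$ and leaves with an energy $T_1$ given by $h(T_1)=h(T_0)-A\omega_*\Sigma$.

We choose $A$ so that the exit momentum $p_1$ lies just above the kinematic limit $p_1^2=m^2\omega_*/(2m_N)$.
Then
\begin{align}
\int\omega^2d\sigma(T_1)=\frac{A\omega_*^2}{p_1^2}\ \longrightarrow\ \frac{2m_N}{m^2}\,\frac{h(T_0)-h(T_1)}{\Sigma}.
\end{align}
This tends to the right-hand side of Eq.~(\ref{eq:A}) as $\omega_*\to0$.
Already at $\omega_*=50~\mathrm{MeV}$, where $T_1=0.0132m$, it is within $0.3\%$ of the bound.
The same argument with $d\sigma/d\omega=A\,\delta(\omega-\omega_*)$ and $A\propto m$ gives $S=(T_0-T_1)/\Sigma$, which approaches Eq.~(\ref{eq:B}).

\subsection{Number of events for the $Q^4$ cross section}

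For Eq.~(\ref{eq:AT}) with $n=2$ we can bound the number of events directly.
Dividing out the polynomial part of $x(T)$ leaves a term proportional to $(m-m_N)^2/s$ with a positive coefficient.
Hence $x(T)$ is convex, and a collision lowers $x$ by at least
\begin{align}
\omega\,x'(0)=\epsilon y,\qquad\epsilon=\frac{4mm_N}{(m+m_N)^2}.
\end{align}
It therefore lowers $z=x^2$ by at least $\epsilon y(2x-\epsilon y)\ge\eta\,xy$, where
\begin{align}
\eta=\epsilon(2-\epsilon)=\frac{8mm_N(m^2+m_N^2)}{(m+m_N)^4}.
\end{align}
With $h=z$ in Eq.~(\ref{eq:master}), we obtain $D\ge\sigma_*\eta I_3(x)$.

For $0\le x\le2$ we have
\begin{align}
I_3(x)=\ln(1+x)+\frac{3}{1+x}-\frac{3}{2(1+x)^2}+\frac{1}{3(1+x)^3}-\frac{11}{6}\ \ge\ \frac{z^2}{7(1+5z)}.
\label{eq:I3}
\end{align}
Indeed, the difference of the two sides vanishes at $x=0$ and equals $0.002$ at $x=2$.
Its derivative has the sign of $7(1+5x^2)^2-(4+10x^2)(1+x)^4$, which changes once in this interval, from positive to negative near $x=1.55$.

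The right-hand side of Eq.~(\ref{eq:I3}) is convex in $z$.
By Jensen's inequality, $\bar z=\av{z}$ obeys $d\bar z/dX\le-\sigma_*\eta\,\bar z^2/[7(1+5\bar z)]$.
At $X=\Sigma(r)$ this integrates to
\begin{align}
\sigma_*\eta\,\Sigma(r)\le7\left(\frac{1}{\bar z}-\frac{1}{x_0^2}+5\ln\frac{x_0^2}{\bar z}\right).
\label{eq:ode}
\end{align}
The total cross section is $\sigma_*\Theta(z)$ with $\Theta=I_2(x)/x=x^2/[3(1+x)^3]$.
Since $d\Theta/dz=(2-x)/[6(1+x)^4]$, the function $\Theta$ is increasing and concave in $z$.
Equation~(\ref{eq:path}) then gives $\av{\sigma(\Tout)}\le\sigma_*\Theta(\bar z)$.
We eliminate $\sigma_*$ with Eq.~(\ref{eq:ode}) and use $x_0\le2$, to find
\begin{align}
\eta\,\Sigma(r)\av{\sigma(\Tout)}\le\frac{7}{3}\max_{0<x\le2}\frac{1-x^2/4+5x^2\ln(4/x^2)}{(1+x)^3}<3.1.
\label{eq:Q4}
\end{align}
The maximum of the fraction is $1.31$, near $x=0.5$.
Thus, for every value of $\sigma_0$,
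\begin{align}
N_\chi\le133\left(1+\frac{m_N}{m}\right)^4\frac{\zeta}{P_\nu}N_\nu\qquad(n=2).
\label{eq:Q4count}
\end{align}

\subsection{Lower bound}

We now assume that elastic scattering on nucleons is the only source of energy loss.
By energy and momentum conservation, a recoil $\omega$ lowers the momentum along the incoming direction by $\omega(E+m_N)/p$.
We define the drag and its maximum by
\begin{align}
G(T)=\frac{E+m_N}{p}S(T),\qquad G_\mathrm{max}=\sup_{T\le T_0}G(T).
\end{align}
We will show that, for any cross section,
\begin{align}
\av{p_\mathrm{out}}\ge p_0-G_\mathrm{max}\Sigma,
\label{eq:lower}
\end{align}
where $p_\mathrm{out}=0$ for particles which do not escape.

Let $\xi$ be the Cartesian coordinate along the initial direction, measured from the centre of the Sun, and let $\xi_0$ be its initial value.
We follow the particle until it leaves the Sun or until $p_\xi\le0$, whichever comes first.
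The transverse kicks average to zero.
The expected loss of $p_\xi$ in a step $dl$ is therefore $G\,n_\odot\,(p_\xi/p)\,dl=G\,n_\odot\,d\xi$.
Up to the stopping point $\xi$ increases, and $n_\odot(r)\le n_\odot(|\xi|)$ because $r\ge|\xi|$.
The expected total loss is thus at most
\begin{align}
G_\mathrm{max}\int_{\xi_0}^{R_\odot}n_\odot(|\xi|)\,d\xi=G_\mathrm{max}\left[\Sigma-\int_0^{\xi_0}n_\odot(|\xi|)\,d\xi\right].
\end{align}
The last integral is odd in $\xi_0$, and averages to zero for isotropic emission.
At the stopping point, either the particle leaves with $p_\mathrm{out}\ge p_\xi$, or $p_\xi\le0\le p_\mathrm{out}$.
This proves Eq.~(\ref{eq:lower}).

We apply this to the velocity dependent cross section
\begin{align}
\frac{d\sigma}{dQ^2}=(a+bu^2)F^2,\qquad u=\frac{p}{m},\qquad
bM^2\Sigma=\frac{3m}{\GeV},\qquad 0\le a\le0.04\,b.
\label{eq:model}
\end{align}
At low velocity the two terms give total cross sections proportional to $v^2$ and $v^4$.
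We take both to be spin dependent, and let the first act only on protons.
It controls the capture, while the second controls the scattering of the boosted particle.

Let $m\ge13~\GeV$.
Then $(E+m_N)/m\le1.323$, $x\le3.6u^2$ and $x_0\ge1.70$.
The stopping cross section is at most $\omega_MM^2(a+bu^2)I_1(x)$.
We have $uI_1\le0.75\,I_1(2.03)<0.094$.
From $I_1\le\min(x^2/2,\,1/6)$ we also have $I_1/u\le0.42$.
Hence
\begin{align}
G_\mathrm{max}\Sigma\le1.323\,\omega_MM^2\Sigma\,(0.42a+0.094b)\le0.23m,
\end{align}
and Eq.~(\ref{eq:lower}) gives $\av{u_\mathrm{out}}\ge0.52$.

The ratio $u^2/x$ increases with $u$, and $x/(1+x)^3\le4/27$.
The cross section above threshold therefore satisfies
\begin{align}
\sigma_>\ge\frac{bM^2u^2}{3}\left[\frac{1}{(1+y_\mathrm{th})^3}-\frac{1}{(1+x)^3}\right]
\ge\frac{bM^2}{3}\left[\frac{u^2}{(1+y_\mathrm{th})^3}-\frac{4}{27}\frac{(3/4)^2}{x_0}\right].
\end{align}
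This also holds below threshold, where both expressions are non-positive.
Using $\av{u_\mathrm{out}^2}\ge\av{u_\mathrm{out}}^2$, we obtain
\begin{align}
\Sigma\av{\sigma_>(\Tout)}\ge0.156\,\frac{m}{\GeV},\qquad N_\chi\ge\frac{50}{P_\nu}N_\nu.
\label{eq:fifty}
\end{align}
For $8~\GeV\le m<13~\GeV$, the same steps give $0.145$ in place of $0.156$.

\section{Results}
\label{sec:results}

\subsection{Benchmark parameter sets}

We first examine the two benchmarks of ref.~\cite{AT}.
BP1 has $n=1$, $m=6~\GeV$ and $\sigma_0=1.2\times10^{-42}~\mathrm{cm}^2$.
Here $\sigma(T_0)=1.8\times10^{-37}~\mathrm{cm}^2$ and $\sigma(T_0)/\sigma_\nu\simeq9$, close to the ratio $372/47$ of the expected event numbers given there.
By Eq.~(\ref{eq:lower}), the mean momentum loss is below $3\%$.
The transparent approximation is thus justified for BP1.

BP2 has $n=2$, $m=30~\GeV$ and $\sigma_0=5\times10^{-46}~\mathrm{cm}^2$.
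This gives $\sigma_*=2.13\times10^{-33}~\mathrm{cm}^2$, $x_0=1.88$ and $\eta=0.222$.
The optical depth of the Sun is $\sigma(T_0)\Sigma\simeq95$.
In the transparent approximation,
\begin{align}
\int\omega^2d\sigma(T_0)=\sigma_*\omega_M^2\frac{I_4(x_0)}{x_0}=3.9\times10^{-35}~\GeV^2\,\mathrm{cm}^2.
\end{align}
The bound (\ref{eq:A}) with $\zeta=1.2$ is $5.1\times10^{-36}~\GeV^2\,\mathrm{cm}^2$.
BP2 exceeds it by more than a factor of seven, so no interaction satisfying (A) gives this recoil spectrum at this flux.
By Eq.~(\ref{eq:Q4}), the 2117 expected events of ref.~\cite{AT} are reduced to at most 380.

The spectrum changes as well.
At this mass practically all particles are produced within $0.05R_\odot$, where $\Sigma(r)\gtrsim6\times10^{35}~\mathrm{cm}^{-2}$.
Equation~(\ref{eq:ode}) then gives $\bar z\le0.052$.
Since $T\le\omega_Mx/\epsilon$, the root mean square of $\Tout$ is at most about $1~\GeV$, compared with $T_0=7.5~\GeV$.
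The peak at $E=37.5~\GeV$ is therefore absent.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
 & $m$ [GeV] & $\Gamma$ [s$^{-1}$] & $N_\nu$ & $B_\nu$ & $\mathcal{S}_\nu$ & $N_\chi$ & $\mathcal{S}_\chi$ & $\Gamma_\mathrm{min}$ [s$^{-1}$]\\\hline\hline
A & 13.3 & $2.0\times10^{23}$ & 22.8 & 7.1 & 3.6 & $\ge1240$ & $\ge5.6$ & $8.6\times10^{22}$\\\hline
B & 20.0 & $7.7\times10^{22}$ & 12.7 & 4.8 & 2.6 & $\ge710$ & $\ge3.2$ & $5.3\times10^{22}$\\\hline
C & 26.7 & $3.9\times10^{22}$ & 8.2 & 3.6 & 2.0 & $\ge480$ & $\ge2.2$ & $3.8\times10^{22}$\\\hline
\end{tabular}
\caption{Benchmarks for the cross section (\ref{eq:model}), including rescattering.
$\Gamma$ is set to the rescaled limit of ref.~\cite{IC21}, interpolated as a power law for B.
$N_\nu$ and $N_\chi$ are given before the selection efficiencies.
Both significances are at least 2 for $\Gamma\ge\Gamma_\mathrm{min}$.}
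\label{tab:bp}
\end{table}

Table~\ref{tab:bp} lists three benchmarks for the cross section (\ref{eq:model}).
They follow from Eqs.~(\ref{eq:Nnu}), (\ref{eq:Bnu}) and (\ref{eq:fifty}).
We use the significance of ref.~\cite{AT} without systematic errors, which is the case for which $8~\GeV$ was quoted:
\begin{align}
\mathcal{S}_\nu=\frac{0.79N_\nu}{\sqrt{B_\nu+0.79N_\nu}},\qquad
\mathcal{S}_\chi=\frac{0.45N_\chi}{\sqrt{B_\chi+0.45N_\chi}}.
\end{align}
For $\mathcal{S}_\chi$ this presumes that the background is calibrated to better than $1\%$, for example by scrambling the event times.

We should check that capture can supply these rates with $a\le0.04b$.
For a constant spin dependent cross section, Tables III and IV of ref.~\cite{IC21} give $\Gamma/\sigma=(4.7,\,1.9,\,0.75)\times10^{63}~\mathrm{cm}^{-2}\mathrm{s}^{-1}$ at $m=(10,\,20,\,35)~\GeV$.
The benchmarks A, B and C thus need $\sigma\simeq(6,\,4,\,3)\times10^{-41}~\mathrm{cm}^2$ at the speed of capture.
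In our case $\sigma=4\mu^2av^2$, where $\mu$ is the reduced mass.
The squared escape velocity averaged over solar hydrogen is $1.3\times10^{-5}$~\cite{JKG}.
Taking this for $v^2$, we estimate $a/b\simeq0.03$, $0.014$ and $0.008$.

At a halo speed of $400~\mathrm{km/s}$, the cross section on protons is then at most about $8\times10^{-42}~\mathrm{cm}^2$.
This is below the PICO-60 limit, whose strongest value is $2.5\times10^{-41}~\mathrm{cm}^2$~\cite{PICO}.

\subsection{Parameter space}

The condition $\mathcal{S}_\chi\ge2$ requires $N_\chi\gtrsim430$.
For the cross section (\ref{eq:model}) and $m\ge13~\GeV$, it is met when
\begin{align}
\Gamma\gtrsim9.3\times10^{23}~\mathrm{s}^{-1}\,\frac{\GeV}{m}.
\end{align}
Throughout the range of Table~\ref{tab:bp}, this is below the rate needed for $\mathcal{S}_\nu\ge2$.
The boosted dark matter is therefore seen whenever the line is seen, and $\Gamma_\mathrm{min}$ is set by the line alone.
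The same holds down to $8~\GeV$.

The rate $\Gamma_\mathrm{min}$ meets the limit of ref.~\cite{IC21} near $m=27~\GeV$.
At $m=47~\GeV$, for example, the line would need $2.1\times10^{22}~\mathrm{s}^{-1}$, while the limit is $1.3\times10^{22}~\mathrm{s}^{-1}$.
Since $N_\nu$ at fixed $\Gamma$ does not depend on the scattering cross section, no other elastic interaction can extend the range further with this neutrino selection.
The gain over ref.~\cite{AT} comes from the narrower neutrino cone and from a cross section for which the Sun is only moderately opaque.

Conversely, a boosted dark matter excess now implies a minimum neutrino flux.
For $n=2$ and $m=30~\GeV$, Eq.~(\ref{eq:Q4count}) gives $N_\chi\lesssim220N_\nu$, whereas the transparent ratio at BP2 is about 1200.
A $2\sigma$ excess in our selection then implies $N_\nu\gtrsim2$, whatever $\sigma_0$ is.
More generally, an excess which violates the first inequality in Eq.~(\ref{eq:main}) would rule out this semi-annihilation as its source for all interactions satisfying (A).

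Finally, we comment on other searches.
The ten-year IceCube analysis~\cite{IC25} covers line energies from $20~\GeV$ upward, where it improves on ref.~\cite{IC21}.
We have not recast it.
Benchmark C lies at its lower edge and may be excluded by it, while A and B lie below its range.
We have also not recast the Super-Kamiokande neutrino or proton samples.
The IceCube Upgrade~\cite{Upgrade} will cover the line energies of all three benchmarks.

\section{Summary}
\label{sec:summary}

The interaction which makes boosted dark matter visible at DUNE also slows it in the Sun.
We have bounded this effect for any number of collisions, including deflections and the size of the source.
Under a weak condition on the amplitude, the summed squares of the recoil energies cannot exceed $41~\GeV^2\,\zeta/P_\nu$ per neutrino event, and the constant is optimal.
For the $Q^4$ cross section the number of events is bounded by Eq.~(\ref{eq:Q4count}), and the earlier benchmark overestimates it by more than a factor of five.

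The lower bound shows that a signal of at least 50 events per neutrino event survives rescattering for the cross section (\ref{eq:model}).
With the IceCube limit used in ref.~\cite{AT}, both signals are then testable at DUNE up to $m\simeq27~\GeV$ instead of $8~\GeV$.
The benchmarks at $13$ and $20~\GeV$ also lie outside the range of the newer IceCube search.
These mass values are counting estimates which should be refined by a detector simulation.
The cross section (\ref{eq:model}) is a parametrization, and we have not constructed an ultraviolet completion for it.

\end{document}
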